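# Informative Confidence Bounds for Stepwise Tests without Loss of Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm's procedure, hierarchical testing and their graphical generalizations are the standard ways to control the family-wise error rate in confirmatory trials. Their known compatible confidence bounds have a serious defect. Unless every hypothesis is rejected, the bound for a significant effect equals its null value, however strong the evidence. Existing remedies change the test and give up some rejections.

We show that no rejection needs to be given up when the statistics are jointly normal. Every monotone Bonferroni-based rule has compatible simultaneous bounds that are valid for all correlation matrices and strictly positive for every rejected hypothesis. For independent statistics we give explicit bounds, by adapting the leave-one-out argument of Javanmard and Montanari [JM18]. For hierarchical testing under arbitrary correlation, it suffices to halve the unadjusted lower bounds. We also treat Holm's procedure under nonnegative correlation. Converse results show that the factor one half is optimal and that normal marginals alone are not enough.

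## 1 Introduction

A trial that declares a treatment effective is also expected to say how large the effect is. With one parameter, the two tasks are the same. Given $Z\sim \mathsf N(\theta,1)$ and a critical value $c$, the hypothesis $\theta\le0$ is rejected exactly when the lower confidence bound $Z-c$ is nonnegative.

With several parameters, one usually applies a stepwise rule, which passes the level of each rejected hypothesis to those that remain. Confidence bounds that agree with such rules were found by Hsu and Berger [HB99] for hierarchical testing, and by Strassburger and Bretz [SB08] and Guilbaud [Gui08] in general.

To see their defect, test two endpoints in order at level $0.025$, and suppose that $Z_1=5$ and $Z_2=1.9$. The first hypothesis is rejected and the second is not. The resulting statement about the first endpoint is $\theta_1>0$, which the test had already said. All of the level was passed on, and none appears to be left for estimation.

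Brannath, Schmidt and their collaborators [BS14, SB14, BKS24] call such bounds *non-informative*. They obtain informative ones by withholding part of the level from later hypotheses, which costs power. This leaves the following problem.

*Can a stepwise rule keep every one of its rejections, and still report a strictly positive simultaneous lower bound for each of them, without knowledge of the correlations?*

We answer this affirmatively in the normal model. Our starting point is the analysis of online testing in [JM18]. There, each test is charged to a budget that discoveries replenish. The charge is justified by rerunning a monotone rule with one $p$-value moved to an extreme.

We use the same accounting for a different purpose. A false hypothesis is retained with positive probability, and it then holds a level that cannot produce a false rejection. This unused level can pay for a confidence bound.

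### 1.1 Contributions

**Independent statistics.** We give explicit informative bounds for every monotone rule (Theorem 3.1).

**Hierarchical testing under arbitrary correlation.** Halving the unadjusted bounds of the rejected hypotheses gives simultaneous coverage, for $z$-tests and for $t$-tests with a pooled variance (Theorem 3.3). In the example above, we conclude that $\theta_1>1.52$.

**All rules under arbitrary correlation.** Informative compatible bounds exist for every monotone rule (Theorem 3.5). This settles the problem above. These general bounds are capped, and we make no claim that their constants are of practical size. For Holm's procedure under nonnegative correlation, we give explicit bounds with no cap (Theorem 3.6).

**Optimality.** Among bounds that depend only on the endpoint's own statistic, the first two constructions are optimal for the hierarchical test. A cap cannot be avoided in general, and some assumption on the joint law is necessary (Proposition 4.1).

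### 1.2 Further related work

*Compatible bounds.* Confidence sets for stepwise tests go back to [SKH88, HH94]. The bounds of [HB99, SB08, Gui08] need only valid marginal tests, whereas ours use the joint law. Guilbaud [Gui09] sharpens the bounds for rules that leave part of the level unspent. Our results include rules that spend all of it.

*Informative bounds.* The constructions in [BS14, SB14, BKS24] use Bonferroni weights that vary with the parameter; see also the continuously weighted Holm procedure in [BK26]. They do not reproduce the decisions of the original test. We know of no earlier correlation-free bounds that are both informative and exactly compatible with Holm's procedure or the hierarchical test.

*Directional errors.* The chance of retaining a false hypothesis also compensates for errors of sign, in the work of Shaffer [Sha80] and of Grandhi, Guo and Romano [GGR16]. Heller and Solari [HS23] give simultaneous bounds on the numbers of positive and negative parameters. These results concern signs rather than magnitudes.

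*Tools.* For correlated statistics we use Gaussian isoperimetry [ST74, Bor75]. Appendix D refines the positive-dependence proof of Simes' inequality [BY01, BR08], conditioning on regression residuals as in [FL22].

### 1.3 Notations

We write $[n]=\{1,\dots,n\}$, and $\mathbf 1$ for the all-ones vector. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. The critical value at level $a$ is $c(a)=\bar\Phi^{-1}(a)$, with $c(0)=\infty$. Throughout, $\alpha\in(0,1/2)$ and $c_r=c(\alpha/r)$. Since $\bar\Phi$ is log-concave,

$$x\mapsto \bar\Phi(x+s)/\bar\Phi(x)\quad\text{is nonincreasing for each } s\ge0. \tag{1}$$

## 2 Monotone recycling rules

### 2.1 Definitions

We observe $Z=\theta+\xi\in\mathbb R^n$, where $\xi\sim\mathsf N(0,\Sigma)$ and $\Sigma$ is a correlation matrix, possibly singular. The hypotheses are $H_j:\theta_j\le0$.

A *monotone recycling rule* assigns a level $\alpha_j(T)\ge0$ to each $j\in T\subseteq[n]$. Here $T$ is the set of hypotheses not yet rejected. Following [HBM07], we require two conditions.

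- **R1 (budget).** $\sum_{j\in T}\alpha_j(T)\le\alpha$ for every $T$.
- **R2 (monotonicity).** If $j\in T'\subseteq T$, then $\alpha_j(T')\ge\alpha_j(T)$.

The rule starts with $T=[n]$. An index $j\in T$ is *eligible* if $Z_j\ge c(\alpha_j(T))$. The rule selects the eligible index with the smallest ratio $\bar\Phi(Z_j)/\alpha_j(T)$, breaking ties by index. It rejects that hypothesis, removes it from $T$, and repeats until no index is eligible.

Let $a_j$ be the level of $H_j$ when it is rejected, or its final level if it is retained.

**Definition 2.1.** Let $L_1,\dots,L_n$ be functions of $Z$. Index $j$ *errs* if $\theta_j\le L_j$. The bounds are

- *valid* if, for every $\theta$, the probability that some index errs is at most $\alpha$;
- *compatible* if $L_j\ge0$ exactly when $H_j$ is rejected;
- *informative* if, almost surely, $L_j>0$ for every rejected $H_j$.

In all our constructions, a retained hypothesis receives the classical bound of [HB99, SB08, Gui08]:

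$$L_j=Z_j-c(a_j)<0. \tag{2}$$

It remains to define the bounds for rejected hypotheses.

### 2.2 Examples

**Hierarchical testing.** Here $\alpha_j(T)=\alpha$ if $j=\min T$, and $\alpha_j(T)=0$ otherwise. Hypotheses are tested in order until one is retained.

**Holm's procedure** [Hol79]. Here $\alpha_j(T)=\alpha/|T|$.

**Graphical procedures** [BMBP09]. These pass the level of a rejected hypothesis along the edges of a weighted graph, and satisfy R1 and R2. They include weighted Holm, fallback and many gatekeeping procedures.

## 3 Informative compatible bounds

### 3.1 Bounds for independent test statistics

For $0<a\le\alpha$ and $t\ge0$, define

$$e(a,t)=\min_{a\le b\le\alpha}\ \frac{b}{1-b}\,\Phi\big(c(b)-t\big).$$

This is the error probability that we can afford at an effect of size $t$. The factor $\Phi(c(b)-t)$ is the chance that such an effect is missed at level $b$.

The function $e$ is nondecreasing in $a$, and continuous and nonincreasing in $t$, with $e(a,0)=a$. Hence, for $z\ge c(a)$, the equation

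$$\bar\Phi(z-t)=e(a,t)$$

has a unique solution $t\ge0$. We call it $\lambda(z,a)$.

**Theorem 3.1.** *Suppose that the statistics are independent. For any monotone recycling rule, set $L_j=\lambda(Z_j,a_j)$ for each rejected hypothesis. These bounds are valid, compatible and informative. Moreover,*

$$\lambda(z,a)\ge\tfrac12\big(z-c(a)\big). \tag{3}$$

The proof is in Appendix A.

**Remark 3.2.** Normality is needed only for (3). The rest of the theorem holds with $\Phi$ replaced by any continuous, strictly increasing distribution function.

### 3.2 Bounds for dependent test statistics

For the hierarchical test, the right side of (3) remains valid under any correlation.

**Theorem 3.3.** *Consider the hierarchical test. Let $D_j=Z_j-c(\alpha)$ be the unadjusted bounds, and let $\mu=\max\{0,\min_jD_j\}$. For each rejected hypothesis, set*

$$L_j=\tfrac12(D_j+\mu).$$

*These bounds are compatible, informative, and valid for every $\Sigma$.*

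The proof is in Appendix B. Note that $\mu=0$ unless all hypotheses are rejected. The Hsu–Berger bound for a rejected hypothesis is $\mu$, so the new bounds are never smaller.

**Remark 3.4.** Suppose that $Z\sim\mathsf N(\theta,\sigma^2\Sigma)$, and that $\nu s^2/\sigma^2\sim\chi^2_\nu$ independently of $Z$. Replace $c(\alpha)$ by $s\,t_{\nu,\alpha}$, where $t_{\nu,\alpha}$ is the upper Student quantile. Given $s$, the theorem bounds the error probability by $\bar\Phi(s\,t_{\nu,\alpha}/\sigma)$, whose mean is $\alpha$. The result therefore holds for pooled $t$-tests.

The next theorem covers all rules.

**Theorem 3.5.** *For every monotone recycling rule there are constants $\gamma,\delta>0$, depending only on the rule, with the following property. For each rejected hypothesis, set*

$$L_j=\min\big\{\delta,\ \gamma\,(Z_j-c(a_j))\big\}.$$

*These bounds are compatible, informative, and valid for every $\Sigma$.*

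The proof is in Appendix C. For Holm's procedure, the cap can be removed when the correlations are nonnegative, as in comparisons with a common control.

**Theorem 3.6.** *Consider Holm's procedure with $n\ge2$. Define $\delta$ and $c_*$ by*

$$\delta=c_n-c(2\alpha/n),\qquad \bar\Phi(c_*)=\frac{\bar\Phi(2c_n-c_1)}{n-1}.$$

*For each rejected hypothesis, set*

$$L_j=\max\Big\{\min\{\delta,\ Z_j-c(a_j)\},\ \tfrac12(Z_j-c_*)\Big\}.$$

*These bounds are compatible, informative, and valid whenever all entries of $\Sigma$ are nonnegative.*

The proof is in Appendix D. For $n=2$ and $\alpha=0.025$, we have $\delta\approx0.28$ and $c_*\approx2.52$.

## 4 Size of the bounds

The table gives the lower bound for a rejected hypothesis in a hierarchical test at $\alpha=0.025$, when a later hypothesis is retained.

| $Z_j$ | 2.5 | 3 | 4 | 5 |
|---|---|---|---|---|
| Classical compatible bound | 0 | 0 | 0 | 0 |
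| Theorem 3.3 (any correlation) | 0.27 | 0.52 | 1.02 | 1.52 |
| Theorem 3.1 (independence) | 0.52 | 0.98 | 1.81 | 2.55 |
| Unadjusted (not simultaneous) | 0.54 | 1.04 | 2.04 | 3.04 |

The two middle rows cannot be raised. To state this precisely, take $n=2$, and let $\ell$ be a nondecreasing function on $[c(\alpha_1([2])),\infty)$. We say that compatible bounds *achieve* $\ell$ if $L_1\ge\ell(Z_1)$ whenever $H_1$ is rejected and $H_2$ is retained. Write $\rho=\Sigma_{12}$.

**Proposition 4.1.** *Suppose that compatible bounds achieve $\ell$.*

*(a) For the hierarchical test, validity at $\rho=0$ implies $\ell(z)\le\lambda(z,\alpha)$.*

*(b) For the hierarchical test, validity for all $\rho\in[0,1)$ implies $\ell(z)\le(z-c_1)/2$.*

*(c) For the hierarchical test, validity for all joint laws of $\xi$ with standard normal marginals implies $\ell(z)\le0$.*

*(d) For Holm's procedure, validity at $\rho=-1$ implies $\ell(z)<2c_2$.*

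The proof is in Appendix E. Part (c) explains why constructions based on marginal tests alone face a trade-off with power.

## 5 Discussion

In the normal model, informative bounds require no loss of rejections. For hierarchical testing, the practical advice is simple: keep the test, and report half of each nominal lower bound for the significant endpoints, measured from the null value.

Two limitations remain. When all hypotheses are rejected, the classical bounds can exceed ours, apart from the Hsu–Berger comparison made after Theorem 3.3. Also, Theorem 3.5 is only an existence result. We have not determined whether the bound $(Z_j-c(a_j))/2$ is valid for every monotone rule under nonnegative correlation.

## Appendix A. Independent statistics (Proof of Theorem 3.1)

In all four theorems, compatibility follows directly from the formulas. So does informativeness, because $Z_j$ almost surely differs from each of the finitely many critical values. For validity, we begin with a reduction that applies to all four constructions.

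**Lemma A.1.** *It suffices to prove validity when $\theta_j\ge0$ for all $j$. In that case only rejected indices can err.*

*Proof.* Fix $\xi$, and let $\theta^+$ be the coordinatewise positive part of $\theta$. Suppose that no index errs under $\theta^+$.

Then each $j$ with $\theta_j\le0$ is retained in that run, so $\xi_j<c(a_j)$. By R2, it is never eligible. Lowering its mean to $\theta_j$ therefore changes neither the run nor the other bounds. (In Theorem 3.3, $\mu=0$ in both runs if such a $j$ exists.) Its own bound becomes $\theta_j+\xi_j-c(a_j)<\theta_j$. Hence no index errs under $\theta$.

The second assertion follows from (2). ∎

In Appendices A–D we assume $\theta\ge0$.

*Proof of Theorem 3.1.* Consider an *audited run* that knows $\theta$. It follows the rule with one exception. If the selected index $j$ satisfies $\theta_j\le\lambda(Z_j,\alpha_j(T))$, it is *flagged*: it stays in $T$ and is never selected again. Thus an error releases no level.

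Let $T$ now denote the final set, and let $F\subseteq T$ be the set of flagged indices. The real and audited runs agree until the first flag. Hence an error occurs only if $F\ne\emptyset$.

Fix $j$. Let $T^j$ be the final set of the audited run with $Z_j$ replaced by $-\infty$, and let $b_j=\alpha_j(T^j)$. Both depend only on the other statistics $Z_{-j}$. We make three observations.

1. If $j\in T$, then $T=T^j$. Indeed, flagging $j$ changes no level and does not affect the order in which the others are selected.
2. If $Z_j<c(b_j)$, then $j\in T\setminus F$. By R2, $j$ is never eligible along the run that defines $T^j$, so the two runs coincide.
3. If $j\in F$, then it was flagged at a positive level $a\le b_j$, by R2 and the first observation. The definitions of $\lambda$ and $e$ then give
$$\bar\Phi(\xi_j)\le e(a,\theta_j)\le \frac{b_j}{1-b_j}\,\Phi\big(c(b_j)-\theta_j\big).$$

Given $Z_{-j}$, the variable $\bar\Phi(\xi_j)$ is uniform. The last two observations therefore imply

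$$(1-b_j)\,\mathbb P(j\in F\mid Z_{-j})\le b_j\,\mathbb P(j\in T\setminus F\mid Z_{-j}).$$

Equivalently, $\mathbb P(j\in F\mid Z_{-j})\le b_j\,\mathbb P(j\in T\mid Z_{-j})$. Take expectations and sum over $j$. The first observation and R1 give

$$\mathbb E|F|\le\mathbb E\sum_{j\in T}\alpha_j(T)\le\alpha.$$

This proves validity.

For (3), let $b\in[a,\alpha]$. Comparing (1) at $c(b)$ and at $-c(b)$ gives

$$\frac{b}{1-b}\,\Phi(c(b)-t)\ge\bar\Phi(c(b)+t)\ge\bar\Phi(c(a)+t).$$

At $t=(z-c(a))/2$, this says that $e(a,t)\ge\bar\Phi(z-t)$. Hence $\lambda(z,a)\ge t$. ∎

## Appendix B. Hierarchical testing (Proof of Theorem 3.3)

We use the Gaussian isoperimetric inequality [ST74, Bor75]. Let $X$ be a standard normal vector, $K$ a Borel set, and $K_b$ the sum of $K$ and the closed Euclidean ball of radius $b$. Then

$$\mathbb P(X\in K_b)\ge\Phi\big(\Phi^{-1}(\mathbb P(X\in K))+b\big).$$

A set $A\subseteq\mathbb R^n$ is *increasing* if $y\in A$ and $y'\ge y$ imply $y'\in A$.

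**Lemma B.1.** *Let $A$ be open and increasing, with $A\cap(-A)=\emptyset$. For every $\Sigma$ and $b>0$,*

$$\mathbb P(\xi-b\mathbf 1\in\overline A)\le\bar\Phi(b).$$

*Proof.* Write $\xi=BX$, where the rows of $B$ are unit vectors. Let $K=\{x:Bx-b\mathbf 1\in A\}$.

Moving $x$ by at most $b$ lowers each coordinate of $Bx$ by at most $b$. Hence $K_b\subseteq\{x:Bx\in A\}$. The latter set is disjoint from its negative, so its probability is at most $1/2$. Isoperimetry gives $\mathbb P(X\in K)\le\bar\Phi(b)$.

Finally, $\overline A+\varepsilon\mathbf 1\subseteq A$ for $\varepsilon>0$. Apply the bound with $b-\varepsilon$ and let $\varepsilon\downarrow0$. ∎

For $w\ge0$, define

$$A(w)=\{y:\ \text{for some } j,\ \ y_j>w_j \text{ and } y_l>-w_l \text{ for all } l<j\}.$$

This set is open and increasing. It is also disjoint from its negative. Indeed, suppose that $y$ and $-y$ belong to it, with witnesses $j\le j'$ respectively. Then $y_j>w_j$ and $-y_j>-w_j$, a contradiction. Lemma B.1 now gives

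$$\mathbb P\big(\exists j:\ \xi_j\ge b+w_j,\ \ \xi_l\ge b-w_l\ \text{for all } l<j\big)\le\bar\Phi(b). \tag{4}$$

Apply (4) to an ordered pair $(\xi_j,\xi_i)$ with widths $(w,0)$, and use $\bar\Phi(b)=\mathbb P(\xi_i\ge b)$. This gives

$$\mathbb P(\xi_j\ge b+w,\ \xi_i<b)\le\mathbb P(\xi_j<b-w,\ \xi_i\ge b). \tag{5}$$

*Proof of Theorem 3.3.* Define $m(y)=\min_l(\theta_l+y_l)$ and

$$A'=\{y:\ m(y)>0,\ m(y)>m(-y)\},\qquad A=A(\theta)\cup A'.$$

The set $A'$ is open, increasing, and disjoint from $-A'$. If $y\in A(\theta)$, then $m(-y)<0$, so $-y\notin A'$. Hence $A$ satisfies the assumptions of Lemma B.1.

Put $y=\xi-c_1\mathbf 1$, so that $D=\theta+y$. A rejected index $j$ errs exactly when $y_j\ge\theta_j-\mu$. Suppose that this happens.

- If $\mu=0$, then $y_j\ge\theta_j$, and $y_l\ge-\theta_l$ for all $l<j$. Thus $y\in\overline{A(\theta)}$.
- If $\mu>0$, then $m(y)=\mu\ge\theta_j-y_j\ge m(-y)$. Thus $y\in\overline{A'}$.

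The probability of an error is therefore at most $\bar\Phi(c_1)=\alpha$. ∎

## Appendix C. General rules (Proof of Theorem 3.5)

Only effects of size at most $\delta$ can err. We show that, among these, either Bonferroni's inequality has room to spare, or the level travels along at most two chains to which (4) applies.

**Step 1: constants.** In this step, a *level* means one of the finitely many positive numbers $\alpha_j(T)$. A *split* is a level $a$ together with at most $n$ levels $b_l<a$ satisfying $\sum_lb_l\le a$.

The $\chi^2_1$ density is strictly log-convex, and hence so is its survival function. It follows that

$$2\bar\Phi(u)\bar\Phi(v)<\bar\Phi\big(\sqrt{u^2+v^2}\big)\qquad(u,v>0).$$

For a split, this gives $\bar\Phi\big(\sqrt{c(b_l)^2-c(a)^2}\big)<b_l/(2a)$. By finiteness and continuity, there are $\kappa\in(0,c_1/2)$ and $\eta_0>0$ such that every split satisfies $c(b_l)-\kappa>c(a)+\kappa$ and

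$$\sum_l\bar\Phi\Big(\sqrt{(c(b_l)-\kappa)^2-(c(a)+\kappa)^2}\Big)\le\frac12-\eta_0. \tag{6}$$

Choose $\varepsilon\in(0,\pi/(4n))$ so small that

$$\eta:=\min\Big\{\eta_0,\ \frac12-\bar\Phi\Big(\frac{c_1}{2}\tan\frac\varepsilon2\Big)\Big\}-\bar\Phi\Big(\frac{c_1}{2\sin(n\varepsilon)}\Big)>0.$$

This is possible because the minimum is of order $\varepsilon$, while the last term is $o(\varepsilon)$. Set $C=2/\eta>4$ and $\gamma=1/C$.

Finally, choose $\delta>0$ small enough that the following hold.

- (i) $C\delta\le\kappa$ and $(C+1)\delta\le(1-\cos\varepsilon)c_1/2$.
- (ii) $(C/2-2)\,\phi(c(a)-\delta)\le(C/2-1)\,\phi(c(a)+C\delta)$ for every level $a$.
- (iii) $n\delta$ is at most every positive value of $\alpha-\sum_{j\in T}\alpha_j(T)$.
- (iv) $n\delta\le\mathbb P(X\ge c(a),X'\ge c(a'))$ for all levels $a,a'$ and all standard bivariate normal pairs with correlation in $[-\cos\varepsilon,1]$.

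The probability in (iv) is positive and continuous on this compact range, so such a $\delta$ exists. None of these constants depends on $\theta$ or $\Sigma$.

**Step 2: reduction to at most two heads.** Let $S=\{j:\theta_j\le\delta\}$. An error requires a rejected $j\in S$ with

$$Z_j\ge c(a_j)+C\theta_j. \tag{7}$$

Call $j\in S$ a *head* if $\alpha_j(S)>0$. By R2, the first member of $S$ to be rejected is a head, and it satisfies $\xi_j\ge c(\alpha_j(S))-\delta$. Hence

$$\mathbb P(\text{error})\le\mathbb P\Big(\bigcup_{j\in S}\{\xi_j\ge c(\alpha_j(S))\}\Big)+n\delta.$$

If $\sum_{j\in S}\alpha_j(S)<\alpha$, this is at most $\alpha$ by (iii).

Write $d(i,j)=\arccos\Sigma_{ij}$. This is an angle between unit vectors, so it satisfies the triangle inequality. If two heads have $d(i,j)\le\pi-\varepsilon$, we subtract the probability of their intersection from the union bound and conclude by (iv). Among any three unit vectors, some pair has angle at most $2\pi/3$.

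We may therefore assume that the levels of the heads sum to $\alpha$, and that there is either one head, or two heads at angle greater than $\pi-\varepsilon$.

**Step 3: chains.** Fix a head $j$, and write $a=\alpha_j(S)$ and $c=c(a)$. Let $h$ be the other head. If there is none, omit every reference to $h$ below.

Start with $j_1=j$. Given $j_1,\dots,j_r$, put $S'=S\setminus\{j_1,\dots,j_r\}$. By R1 and R2,

$$\sum_{l\in S'\setminus\{h\}}\alpha_l(S')\le a.$$

If some $l\in S'\setminus\{h\}$ has $\alpha_l(S')=a$ and $d(l,j_s)<\varepsilon$ for some $s\le r$, set $j_{r+1}=l$ and continue. Otherwise stop, and keep the notation $S'$ for the final set.

Every member of the chain is within angle $(n-1)\varepsilon$ of its head. In particular, the chains of two heads are disjoint. Let $i$ be a member of the chain with the smallest mean, and define

$$U_j=\{\exists s:\ Z_{j_s}\ge c+C\theta_{j_s},\ \ Z_{j_t}\ge c\ \text{for all } t<s\},$$

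$$B_j=\{Z_h\ge c_1\}\cup\bigcup_{l\in S'\setminus\{h\}}\{Z_l\ge c(\alpha_l(S'))\},$$

$$V_j=\{c\le Z_i<c+C\theta_i\}\cap B_j.$$

We claim that an error implies $U_j\cup V_j$ for some head $j$.

Follow the run until a chain has been completely rejected. Suppose, inductively, that the unrejected part $S''$ of $S$ is obtained by deleting proper initial segments of the chains. By R2, the next member of each chain has at least its head's level at $S''$. By R1, it has exactly that level, and all other members of $S''$ have level zero. The actual levels are no larger, by R2. So members of $S$ are rejected only in chain order during this phase. By (7), an error in this phase implies some $U_j$.

Otherwise the error comes after the first chain is completed, say the chain of $j$. If $U_j$ fails, then $c\le Z_i<c+C\theta_i$. If $h$ is ever rejected, then $Z_h\ge c_1$. If it is not, the unrejected part of $S$ at completion is $S'$, and the next member $l$ of $S$ to be rejected has $Z_l\ge c(\alpha_l(S'))$. In both cases $B_j$ holds. This proves the claim.

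**Step 4: the probability of $U_j$.** Apply (4) along the chain with

$$b=c+(C/2-1)\theta_i,\qquad w_s=\theta_{j_s}+(C/2-1)\theta_i.$$

Here $b-w_s=c-\theta_{j_s}$ and $b+w_s\le c+(C-1)\theta_{j_s}$. Therefore

$$\mathbb P(U_j)\le\bar\Phi(b)\le a-(C/2-1)\,\theta_i\,\phi(c+C\delta). \tag{8}$$

**Step 5: the probability of $V_j$.** Condition on $\xi_i=x\in[c-\delta,c+C\delta]$, and note that $x>0$. If $\rho=\Sigma_{il}$, then $\xi_l$ has conditional law $\mathsf N(\rho x,1-\rho^2)$. The chain stopped for one of two reasons.

- The positive levels $\alpha_l(S')$, $l\ne h$, form a split of $a$. For $y>x$ we have $y-\rho x>0$ and $(y-\rho x)^2\ge(1-\rho^2)(y^2-x^2)$. By (6) and (i), the union over $l$ in $B_j$ has conditional probability at most $1/2-\eta_0$.
- A single $l\neq h$ has level $a$, and $\rho\le\cos\varepsilon$. By (i), $c-\delta-\rho x\ge(1-\rho)c_1/2$. Hence $Z_l\ge c$ has conditional probability at most $\bar\Phi\big((c_1/2)\tan(\varepsilon/2)\big)$.

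Also $d(i,h)>\pi-n\varepsilon$. Thus $\xi_h$ has negative conditional mean and conditional standard deviation at most $\sin(n\varepsilon)$. The event $Z_h\ge c_1$ requires $\xi_h\ge c_1/2$. By the definition of $\eta$, we obtain $\mathbb P(B_j\mid\xi_i=x)\le1/2-\eta$. Consequently,

$$\mathbb P(V_j)\le(1/2-\eta)\,C\theta_i\,\phi(c-\delta)=(C/2-2)\,\theta_i\,\phi(c-\delta).$$

Together with (8) and (ii), this gives $\mathbb P(U_j\cup V_j)\le a$. Summing over the heads completes the proof. ∎

## Appendix D. Holm's procedure (Proof of Theorem 3.6)

Let $S=\{j:\theta_j\le\delta\}$, $k=|S|$ and $q_i=\bar\Phi(\xi_i)$. Since $c_*\ge c_n$, an error at $i\in S$ implies that $H_i$ is rejected and $q_i\le a_i$. An error at $j\notin S$ implies $\xi_j\ge c_*+\theta_j$. If $k=0$, the union bound finishes the proof, so assume $k\ge1$.

Let $M$ be the event that $Z_j<c_1$ for some $j\notin S$. On $M$, a hypothesis outside $S$ is never rejected. Define

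$$\tau=\frac{\alpha}{k+\mathbb I(M)},\qquad R=\max\big\{m\in\{0,\dots,k\}:\ |\{i\in S:q_i\le m\tau\}|\ge m\big\}.$$

**Step 1: an error in $S$ implies $R\ge1$.** Suppose that the $m$-th rejected member of $S$ errs. Put $r=k+\mathbb I(M)-m+1$, so that $\tau=\alpha/(m+r-1)$.

At least $r$ hypotheses remain when this member is selected. Its $q$-value is therefore at most $\alpha/r\le m\tau$.

If $m\ge2$, each earlier member $l$ has $Z_l\ge c_{r+1}$, where $r+1\le n$. By (1) and the definition of $\delta$,

$$q_l\le\bar\Phi(c_{r+1}-\delta)\le\frac{2\alpha}{r+1}\le m\tau.$$

The last inequality is equivalent to $(m-2)(r-1)\ge0$. Hence $R\ge m$.

**Step 2: leaving one statistic out.** We have

$$\mathbb I(R\ge1)\le\sum_{i\in S}\frac{\mathbb I(q_i\le R\tau)}{R\vee1}.$$

Fix $i\in S$ and condition on $\xi-\xi_i\Sigma_{\cdot i}$, which is independent of $\xi_i$. Since the correlations are nonnegative, $\tau$ and $R$ are nondecreasing functions of $x=\xi_i$.

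The set $J=\{x:\bar\Phi(x)\le R(x)\tau(x)\}$ is thus an upper half-line. It contains $b:=c_{k+1}$. For $x\in J$ with $x\le b$,

$$\int_x^\infty\frac{\phi(y)}{R(y)}\,dy\le\frac{\bar\Phi(x)}{R(x)}\le\tau(x)\le\tau(b).$$

Letting $x$ decrease to $\inf J$ bounds the conditional mean of the $i$-th summand by $\tau(b)$. Its unconditional mean is therefore at most

$$\frac\alpha k-\frac{\alpha}{k(k+1)}\,\mathbb P(M\mid\xi_i=b).$$

Now $\mathbb P(M\mid\xi_i=x)$ is nonincreasing in $x$, and $\bar\Phi(b)=\alpha/(k+1)$. Summing over $i$ gives

$$\mathbb P(R\ge1)\le\alpha-\frac1k\sum_{i\in S}\mathbb P(M,\ \xi_i\ge b). \tag{9}$$

**Step 3: spending the remainder.** If $k=n$ we are done. Otherwise $b\le c_n$. Note that $R=0$ implies $\xi_i<b$ for every $i\in S$.

Fix $i\in S$ and $j\notin S$, and put $w=\theta_j+b-c_1$. Then $b+w\le\theta_j+2c_n-c_1\le\theta_j+c_*$. Since $\mathbb P(\xi_i<b\mid\xi_j\ge x)$ is nonincreasing in $x$,

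$$\mathbb P(\xi_j\ge c_*+\theta_j,\ \xi_i<b)\le\frac{\bar\Phi(c_*+\theta_j)}{\bar\Phi(b+w)}\ \mathbb P(\xi_j\ge b+w,\ \xi_i<b).$$

By (1) and the definition of $c_*$, the ratio is at most $1/(n-1)$. Since $b-w=c_1-\theta_j$, inequality (5) bounds the last probability by $\mathbb P(M,\xi_i\ge b)$.

Sum over the at most $n-1$ indices $j\notin S$, and average over $i\in S$. The probability of an error with $R=0$ is then at most the term subtracted in (9). ∎

## Appendix E. Upper limits on the bounds (Proof of Proposition 4.1)

Suppose that $\ell(z)\ge t>0$, and take $\theta=(t,0)$. An error occurs whenever $H_2$ is rejected. It also occurs whenever $Z_1\ge z$ and $H_2$ is retained. For the hierarchical test, validity therefore requires

$$\mathbb P(\xi_1\ge z-t,\ \xi_2<c_1)\le\mathbb P(\xi_1<c_1-t,\ \xi_2\ge c_1). \tag{10}$$

(a) Under independence, (10) reads $\bar\Phi(z-t)\le e(\alpha,t)$. Thus $t\le\lambda(z,\alpha)$.

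(b) Suppose that $t>(z-c_1)/2$. Put $d_0=\max\{0,z-t-c_1\}<t$, and choose $d_0<d_1<d_2<t$. Write

$$\xi_1-\xi_2=-(1-\rho)\xi_2+\sqrt{1-\rho^2}\,N,$$

where $N$ is standard normal and independent of $\xi_2$. For $\rho$ close to one, the left side of (10) is at least

$$\mathbb P\big(c_1-(d_1-d_0)<\xi_2<c_1\big)\ \bar\Phi\big(d_2/\sqrt{1-\rho^2}\big).$$

The right side is at most $\mathbb P(\xi_2-\xi_1>t)=\bar\Phi\big(t/\sqrt{2(1-\rho)}\big)$. The ratio of the first expression to the second diverges as $\rho\uparrow1$, contradicting (10).

(c) Since $\mathbb P(Z_1\ge c_1)>\alpha$, there is a finite $v$ with $\mathbb P(c_1\le Z_1<v)=\alpha$. Couple the variables so that this event equals $\{\xi_2\ge c_1\}$. The right side of (10) is then zero, while the left side is positive.

(d) Suppose that $t\ge2c_2$, and let $\xi_2=-\xi_1$. If $\xi_2\ge c_2$, Holm's procedure rejects $H_2$. If $c_1\le\xi_2<c_2$, then $Z_1=t-\xi_2>c_2$, and it rejects both hypotheses. Thus $H_2$ is rejected with probability $\alpha$. The event $\{Z_1\ge z,\ \xi_2<c_1\}$ has positive probability and produces a further error, contradicting validity. ∎

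## References

[BK26] W. Brannath and L. Kluge. Principles in harmony: Closed testing meets the partitioning principle for computational efficiency. arXiv:2607.04707, 2026.

[BKS24] W. Brannath, L. Kluge and M. Scharpenberg. Informative simultaneous confidence intervals for graphical test procedures. arXiv preprint, 2024.

[BMBP09] F. Bretz, W. Maurer, W. Brannath and M. Posch. A graphical approach to sequentially rejective multiple test procedures. *Stat. Med.* 28, 2009.

[Bor75] C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30, 1975.

[BR08] G. Blanchard and E. Roquain. Two simple sufficient conditions for FDR control. *Electron. J. Stat.* 2, 2008.

[BS14] W. Brannath and S. Schmidt. A new class of powerful and informative simultaneous confidence intervals. *Stat. Med.* 33, 2014.

[BY01] Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29, 2001.

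[FL22] W. Fithian and L. Lei. Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50, 2022.

[GGR16] A. Grandhi, W. Guo and J. P. Romano. Control of directional errors in fixed sequence multiple testing. arXiv:1602.02345, 2016.

[Gui08] O. Guilbaud. Simultaneous confidence regions corresponding to Holm's step-down procedure and other closed-testing procedures. *Biom. J.* 50, 2008.

[Gui09] O. Guilbaud. Alternative confidence regions for Bonferroni-based closed-testing procedures that are not alpha-exhaustive. *Biom. J.* 51, 2009.

[HB99] J. C. Hsu and R. L. Berger. Stepwise confidence intervals without multiplicity adjustment for dose-response and toxicity studies. *J. Amer. Statist. Assoc.* 94, 1999.

[HBM07] G. Hommel, F. Bretz and W. Maurer. Powerful short-cuts for multiple testing procedures with special reference to gatekeeping strategies. *Stat. Med.* 26, 2007.

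[HH94] A. J. Hayter and J. C. Hsu. On the relationship between stepwise decision procedures and confidence sets. *J. Amer. Statist. Assoc.* 89, 1994.

[Hol79] S. Holm. A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* 6, 1979.

[HS23] R. Heller and A. Solari. Simultaneous directional inference. arXiv:2301.01653, 2023.

[JM18] A. Javanmard and A. Montanari. Online rules for control of false discovery rate and false discovery exceedance. *Ann. Statist.* 46, 2018. arXiv:1603.09000.

[SB08] K. Strassburger and F. Bretz. Compatible simultaneous lower confidence bounds for the Holm procedure and other Bonferroni-based closed tests. *Stat. Med.* 27, 2008.

[SB14] S. Schmidt and W. Brannath. Informative simultaneous confidence intervals in hierarchical testing. *Methods Inf. Med.* 53, 2014.

[Sha80] J. P. Shaffer. Control of directional errors with stagewise multiple test procedures. *Ann. Statist.* 8, 1980.

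[SKH88] G. Stefansson, W.-C. Kim and J. C. Hsu. On confidence sets in multiple comparisons. In *Statistical Decision Theory and Related Topics IV*, vol. 2, 1988.

[ST74] V. N. Sudakov and B. S. Tsirelson. Extremal properties of half-spaces for spherically invariant measures. *Zap. Nauchn. Sem. LOMI* 41, 1974.
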